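# Near-Optimal Distance Emulators for Directed Planar Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

A *distance emulator* replaces a graph by a smaller weighted graph in which $k$ designated terminals keep their exact distances. Chang, Gawrychowski, Mozes, and Weimann constructed emulators of size $O(\sqrt{kn}\log^3 n)$ for $n$-vertex undirected unweighted planar graphs. For directed planar graphs no comparable bound was known, even for arbitrary encodings.

We prove that every *directed* unweighted planar graph has an emulator of size $\tilde O(\min(k^2,\sqrt{kn}))$, computable in polynomial time. The bound is tight up to logarithmic factors and answers a question of Abboud, Gawrychowski, Mozes, and Weimann. It follows from a bound that is independent of $n$: all terminal distances up to $D$ can be preserved with $\tilde O(k\sqrt D)$ edges. For undirected graphs the same method lowers the size to $O(\sqrt{kn}\log n\log\log n)$ and also improves the construction time.

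## 1 Introduction

Let $G$ be an $n$-vertex planar graph with a set $T$ of $k$ ***terminals***. A ***distance emulator*** is a weighted graph $H$ containing $T$ such that $d_H(s,t)=d_G(s,t)$ for all $s,t\in T$. It may be directed and non-planar. Its *size* is its number of vertices and edges. Size $O(\min(k^2,n))$ is trivial, and for weighted planar graphs this is essentially the best possible [8].

Unweighted graphs behave differently. Abboud, Gawrychowski, Mozes, and Weimann [1] encoded the terminal distances of an undirected unweighted planar graph in $\tilde O(\min(k^2,\sqrt{kn}))$ bits, where $\tilde O$ hides polylogarithmic factors. They also showed that a construction of Gavoille, Peleg, Pérennes, and Raz [8] gives a lower bound that matches up to such factors. Chang, Gawrychowski, Mozes, and Weimann [2] then obtained an emulator of size $O(\min(k^2,\sqrt{kn}\log^3 n))$ in $O(n\log^4 n)$ time.

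To our knowledge those bounds have not been improved. Later work has treated emulators that are themselves planar [3, 4, 11], the compression of distances to a single face [7, 12, 15], and distance labels for the vertices of a face [16].

What happens when the edges have directions? The constructions in [1, 2] cut the graph along cycles. They rely on the fact that a distance changes by at most one when an endpoint moves along an edge, and in a digraph this fails. Abboud *et al.* [1] left the directed case open. In particular, they asked whether an unweighted planar digraph on $O(k^2)$ vertices can store an arbitrary $k\times k$ Boolean matrix in its terminal distances. We show that it cannot.

**Our results.** Our main theorem says that directions cost at most logarithmic factors. Throughout, $\log x$ stands for $\max(1,\log_2 x)$.

**Theorem 1.** *Let $G$ be an $n$-vertex directed unweighted planar graph with $k$ terminals. A distance emulator of size $O(\min(k^2,\sqrt{kn}\log^8 n))$, with integer weights in $[0,n]$, can be constructed in polynomial time.*

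**Corollary 1.** *The distances among $k$ terminals of an $n$-vertex directed unweighted planar graph can be encoded in $\tilde O(\min(k^2,\sqrt{kn}))$ bits. By the lower bound in [1, 8], this is optimal up to logarithmic factors.*

We have not optimized the exponent of the logarithm in Theorem 1, and we do not obtain near-linear time for digraphs. For undirected graphs we improve both the size and the time of [2].

**Theorem 2.** *Let $G$ be an $n$-vertex undirected unweighted planar graph with $k$ terminals. A directed distance emulator of size $O(\min(k^2,\sqrt{kn}\log n\log\log n))$, with integer weights in $[0,n]$, can be constructed in $O(n(\log n\log\log n)^2)$ time.*

Both proofs first add terminals so that only distances up to about $n/k$ matter. The number of vertices plays no further role in the size.

**Theorem 3.** *Let $G$ be a planar digraph with positive integer edge lengths and $k$ terminals, and let $D\ge1$ be an integer. In polynomial time one can construct a weighted digraph $H$ of size $O(k\sqrt D\log^7(kD))$ such that $d_H(s,t)\ge d_G(s,t)$ for all terminals $s,t$, with equality whenever $d_G(s,t)\le D$.*

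**Techniques.** We regard the rows of an integer matrix as functions of the column. The matrix is ***non-alternating*** if there are no two rows $f,f'$, real number $\theta$, and columns $q_1<q_2<q_3<q_4$ at which $f-f'-\theta$ is alternately positive and negative. Distances from *arbitrary* vertices to the vertices of a face form such a matrix. This follows from a standard crossing argument, closely related to the forbidden configuration of Li and Parter [12].

An *emulator for a matrix* is a directed acyclic graph (dag) with an input vertex for each row and an output vertex for each column, whose distances are the entries. Our dags have integer weights, possibly negative. Inputs have no incoming edges and outputs have no outgoing edges. In Section 2 we prove the following.

**Lemma 1.** *Let $F$ be a non-alternating matrix with $k$ rows and at most $D+1$ columns, in which adjacent entries of a row differ by at most one. Then $F$ has an emulator of size $O(D\log D)$ if $k\le\sqrt D$, and otherwise of size*
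$$O\Big(k\sqrt D\,\Big(1+\frac{\log D}{\log(k/\sqrt D)}\Big)\Big).$$
*The construction time is $O(kD)$ plus the size.*

The idea is that the slopes of the rows form an arrangement of curves, any two of which cross at most twice. The levels of this arrangement form one Monge matrix, and an average row consists of only $O(\sqrt D)$ pieces of levels. Working with levels is a familiar device in computational geometry [5, 14]. Pseudolines also appear in the recent planar diameter algorithm of Zheng and Prigan [18]. We represent the Monge matrix by a variant of the unit-Monge emulator of [2]. Combining Lemma 1 with Thorup's shortest-path separators [17] gives Theorem 2 (Section 3).

Directions cause two further difficulties. First, slopes are unbounded. We handle this in Section 2.2 by emulating a min-plus product directly, without representing either factor in full. Second, a shortest path can cross a separator path many times. In Section 4 we remove these crossings by gluing copies of the graph together in a planar way.

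## 2 Distance Emulators for Non-Alternating Matrices

### 2.1 The unit case

An integer matrix with rows $\ell_1,\dots,\ell_a$ is ***Monge*** if every difference $\ell_{i+1}-\ell_i$ is nondecreasing. Its ***mass*** is the total increase of $\ell_a-\ell_1$. A ***piece*** is a pair $(i,I)$, where $I$ is an interval of columns. The next lemma adapts [2, Lemma 1] to pieces.

**Lemma 2.** *Suppose we are given $p$ pieces of an $a\times b$ Monge matrix of mass $\mu$. Let $\beta\ge2$ be an integer and $z=1+\lceil\log_\beta b\rceil$. There is a dag of size $O(pz+\beta^2(b+\mu z))$ in which the distance from piece $(i,I)$ to column $q$ is $\ell_i(q)$ for $q\in I$, and infinite for $q\notin I$. The construction time is $O(ab)$ plus the size.*

*Proof.* The case $b=1$ is trivial. Otherwise build a balanced $\beta$-ary tree of intervals over the columns, with $O(b)$ nodes and height at most $z$. At a node $J$, put rows $i$ and $i+1$ in the same *class* if their difference is constant on $J$. By monotonicity this can be tested at the two ends of $J$. There are at most $1+\mu(J)$ classes, where $\mu(J)$ is the mass of the restriction to $J$. Nodes of equal depth are disjoint, so there are $O(b+\mu z)$ classes in total.

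A *run* of $J$ is a union of consecutive children of $J$. For every class $C$ at $J$ and every run $I$, create a vertex $(C,I)$. Its distance to $q\in I$ will be $\ell_i(q)-\ell_i(\min I)$, which is the same for all $i\in C$.

If $I$ is a single child, add a zero-weight edge to the vertex of that child whose class contains $C$ and whose run is all of $I$. If the child is a leaf, this edge goes to its column instead. If $I$ is longer, split it into two runs $I_1,I_2$. For $j=1,2$ add an edge to $(C,I_j)$ of weight $\ell_i(\min I_j)-\ell_i(\min I)$. The claimed distances follow by induction.

Finally, the interval of a piece in row $i$ is a disjoint union of $O(z)$ runs. For each such run $I$, join the piece to the appropriate vertex $(C,I)$ by an edge of weight $\ell_i(\min I)$. ∎

**Ranks and levels.** Fix a non-alternating $k\times b$ matrix. The ***slope*** of a row $f$ at column $q$ is $f(q+1)-f(q)$, or zero if $q=b$.

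Let $h$ be the difference of two rows, and place the columns on a circle. Then $h$ is monotone on each of the two arcs from a maximum to a minimum. Indeed, an increase along such an arc would give, together with the ends of the arc, four alternating columns. So in the linear order $h$ consists of at most three monotone parts, and its nonzero slopes change sign at most twice.

At column 1, order the rows lexicographically by their slope sequences. At each later column, stably sort the previous order by the current slope. The place of a row in this order is its ***rank*** at that column. By the previous paragraph, two rows change their relative order at most twice. We pass from each order to the next by adjacent swaps of inverted pairs. Let $c_j$ be the total number of swaps between ranks $j$ and $j+1$. Then $\sum_j c_j\le k(k-1)$.

The $i$th ***level*** $\ell_i$ is the function with $\ell_i(1)=0$ whose slope at each column is the $i$th smallest slope there. The levels form a Monge matrix. Let $\mu_j$ be the total increase of $\ell_{j+1}-\ell_j$.

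**Lemma 3.** *Let $w\ge2$, and let $\nu(1),\dots,\nu(k-1)$ be positive numbers with $|\nu(j+1)-\nu(j)|\le1$. Given $e$ prescribed cuts in the rows, one can cut the rows further into a total of at most*
$$k+e+2w\sum_j\frac{c_j}{\nu(j)}+\frac{2}{w-1}\sum_j\nu(j)\mu_j$$
*intervals. On each interval the row differs by a constant from $\ell_i$, where $i$ is its rank at the first column of the interval.*

*Proof.* Give the gap between ranks $j$ and $j+1$ the *width* $1/\nu(j)$. This defines a distance between ranks. Scan each row from left to right. An interval that started at rank $i$ ends at column $q$ if $q$ is the last column, if a cut is prescribed after $q$, or if

- (a) the rank of the row at $q+1$ is at distance more than $1/w$ from $i$, or
- (b) the slope of the row at $q$ differs from that of $\ell_i$.

Rule (b) ensures that the row differs from $\ell_i$ by a constant on the interval.

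The ranks of all rows travel a total distance of at most $2\sum_j c_j/\nu(j)$. Each use of (a) accounts for more than $1/w$ of this distance, which gives the third term.

Suppose (b) applies. Then there is a gap $j$ between $i$ and the current rank such that $\ell_j$ and $\ell_{j+1}$ have different slopes at $q$. Charge the cut to $(j,q)$. By integrality, at most $\mu_j$ columns can be charged for a given $j$.

Suppose there are $x$ gaps from the current rank up to and including gap $j$. Their total width is at most $1/w$ and at least $x/(\nu(j)+x)$. Hence $x\le\nu(j)/(w-1)$. So at most $2\nu(j)/(w-1)$ rows charge $(j,q)$, which gives the last term. ∎

*Proof of Lemma 1.* All slopes lie in $[-1,1]$, so the levels have mass at most $2D$. Apply Lemma 3 with $\nu\equiv k$ and $w=\lceil\sqrt D\rceil+1$. It cuts the rows into $O(k\sqrt D)$ translated pieces of levels. Apply Lemma 2 to these pieces, and join each row to its pieces by edges whose weights are the translations.

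Choose $\beta=\max(2,\lfloor(k/\sqrt D)^{1/2}\rfloor)$. If $k\le\sqrt D$, the size is $O(D\log D)$. Otherwise $\beta^2D=O(k\sqrt D)$ and $z=O(1+\log D/\log(k/\sqrt D))$, as required. Using counting sort, the ranks, levels, and pieces are found in $O(kD)$ time. ∎

### 2.2 The non-unit case

For digraphs we will have bounds on some of the entries, but no useful bound on individual slopes.

**Lemma 4.** *Let $F$ and $F'$ be non-alternating matrices on the same $b\le D+1$ ordered columns, with $k$ rows altogether. Suppose each row has a **domain**, a union of at most two intervals, on which its entries have absolute value at most $3D$. In polynomial time one can construct a dag of size $O(k\sqrt D\log^5(kD))$ in which the distance from a row $f$ of $F$ to a row $g$ of $F'$ is*
$$\min\{f(q)+g(q): q\text{ lies in both domains}\}.$$

*Proof.* If $k\le\sqrt D$, use one edge for each pair with a finite minimum. Otherwise put $w=\lceil\sqrt D\rceil+1$ and $L=\log(kD)$. Note that $b=O(kw)$.

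**Groups.** Fix a balanced binary tree of intervals over the columns. Split each domain into tree nodes, at most four of each depth. We treat separately each of the $O(L^2)$ choices of one depth for $F$ and one depth for $F'$, and take the union of the resulting dags.

Fix such a choice. The rows of one matrix that use a node $I$, restricted to $I$, form a *group*. A group is a non-alternating matrix with entries in $[-3D,3D]$. Different groups of the same matrix have disjoint sets of columns. From now on a "row" is a row of a group, and there are $O(k)$ rows. It suffices to achieve size $O(kwL^3)$.

Consider a group with $r$ rows, and put $\nu(j)=\min(j,r-j)$. We claim that
$$\sum_{j:\,\nu(j)\le t}c_j=O(rt)\ \text{ for every integer }t\ge1,\qquad\text{and}\qquad\sum_j\nu(j)\mu_j=O(rD).\tag{1}$$

The first bound is the sampling argument of Clarkson and Shor [5]. Sample each row independently with probability $1/t$, and follow the sampled row of lowest rank through all the swaps. The resulting sequence has no subsequence $f,f',f,f'$, because a pair swaps at most twice. A sequence with this property and no immediate repetitions has length at most twice its number of symbols [6]. So the expected number of changes is at most $2r/t$. On the other hand, a swap at a gap $j\le t$ causes a change with probability $t^{-2}(1-1/t)^{j-1}=\Omega(t^{-2})$. Hence $\sum_{j\le t}c_j=O(rt)$. The highest ranks are symmetric.

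For the second bound, fix a row $f_0$. At every column, gap $j$ separates $f_0$ from at least $\nu(j)$ rows. Therefore $\sum_j\nu(j)\mu_j$ is at most the sum, over all rows $f$, of the total variation of $f-f_0$. Each such difference has at most three monotone parts, so its variation is $O(D)$. This proves (1).

Summing the first bound over powers of two also gives $\sum_jc_j/\nu(j)=O(r\log r)$.

**Central and extreme rows.** Suppose $r\ge4w$. By (1) and averaging, there are gaps $j^-\in[w,2w)$ and $j^+\in(r-2w,r-w]$ with $c_{j^-}+c_{j^+}=O(r)$. Call the ranks in $(j^-,j^+]$, and their levels, *central*. A row is *central* at a column if its rank there is central, and *extreme* otherwise. If $r<4w$, all rows are extreme. In each group:

- fewer than $4w$ rows are extreme at any column;
- rows change status $O(r)$ times in total;
- the central levels have mass $O(rD/w)=O(rw)$, by (1).

Cut the columns at all group boundaries and all status changes in both matrices. This gives $O(k)$ intervals, called *slabs*. In each row, prescribe cuts at both ends of every slab in which it is extreme. There are $O(kw)$ such cuts. Applying Lemma 3 to every group now gives $O(kwL)$ pieces. On each piece, either the row is central throughout and follows a central level, or it is extreme throughout and the piece lies within one slab.

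We build three dags. In each of them, every path from $f$ to $g$ will weigh at least $f(u)+g(u)$ for some common column $u$. For every common column $q$, one of them will have a path of weight at most $f(q)+g(q)$. Their union then has the required distances.

**Both rows extreme.** If $f$ and $g$ are both extreme at some column, join them by an edge whose weight is the minimum of $f+g$ over their common columns. There are $O(k)$ maximal intervals on which a row is extreme. Charge the pair to the later-starting of two such intervals that overlap. Each interval is charged fewer than $4w$ times, so we add $O(kw)$ edges.

**One row central.** The second dag handles the columns at which $g$ is central. The third is obtained by exchanging the roles of $F$ and $F'$ and reversing the edges.

Create a vertex $v_q$ for every column. Apply Lemma 2 with $\beta=2$ to the central levels and central pieces of each group, reversing the edges for the groups of $F'$. Attach the rows to their pieces as in Lemma 1. This gives distance $f(q)$ from $f$ to $v_q$ when $f$ is central at $q$. It gives distance $g(q)$ from $v_q$ to $g$ when $g$ is central at $q$, and no such path otherwise. The size is $O(kwL^2)$.

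It remains to attach the extreme pieces of $F$, whose levels may have too much mass. Discard those in slabs where $F'$ has no central row. Split the others into tree nodes, obtaining $O(kwL^2)$ pieces. Fix a node $J$ used by such a piece; it lies within one slab.

Let $\mathrm{lo}(q)$ and $\mathrm{hi}(q)$ be the smallest and largest central slopes of $F'$ at $q$. Form a bidirected path on $J$ in which $q\to q+1$ has weight $-\mathrm{lo}(q)$ and $q+1\to q$ has weight $\mathrm{hi}(q)$. It has no negative cycle. Let $\kappa$ be its distance function. Every row $g$ that is central on $J$ satisfies
$$\kappa(u,q)+g(q)\ge g(u)\qquad(u,q\in J),\tag{2}$$
since this holds for each edge. For the levels $\ell_i$ of the group of $F$ containing $J$, define
$$\tilde\ell_i(q)=\min_{u\in J}\big(\ell_i(u)+\kappa(u,q)\big).$$
We connect the pieces on $J$ to the vertices $v_q$ using $\tilde\ell_i$ in place of $\ell_i$. Since $\tilde\ell_i\le\ell_i$, the required paths exist. By (2), $\tilde\ell_i(q)+g(q)\ge\ell_i(u)+g(u)$ for some $u\in J$, so no path is too short.

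The functions $\tilde\ell_i$ form a Monge matrix. To see this, let $u$ attain $\tilde\ell_{i+1}(q+1)$ and let $v$ attain $\tilde\ell_i(q)$. If $u\ge v$, then $\ell_{i+1}(u)+\ell_i(v)\ge\ell_i(u)+\ell_{i+1}(v)$. If $u<v$, the paths from $u$ to $q+1$ and from $v$ to $q$ meet, so $\kappa(u,q+1)+\kappa(v,q)\ge\kappa(u,q)+\kappa(v,q+1)$. In both cases
$$\tilde\ell_{i+1}(q+1)+\tilde\ell_i(q)\ \ge\ \tilde\ell_{i+1}(q)+\tilde\ell_i(q+1).$$

By the triangle inequality for $\kappa$, the difference $\tilde\ell_i(q+1)-\tilde\ell_i(q)$ lies in $[-\mathrm{hi}(q),-\mathrm{lo}(q)]$. So the mass of this matrix is at most the mass of the central levels of $F'$ on $J$. Over all nodes $J$, the masses and the numbers of columns sum to $O(kwL)$. Lemma 2 with $\beta=2$ therefore attaches all the pieces using total size $O(kwL^3)$. ∎

## 3 Distance Emulators for Undirected Planar Graphs

We first collect the tools shared by both constructions. They apply to directed graphs as well.

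**Short distances.** A ***$D$-dag*** for a vertex set $S$ has an input $s^-$ and an output $s^+$ for each $s\in S$. The distance from $s^-$ to $t^+$ must be at least $d_G(s,t)$, with equality when $0<d_G(s,t)\le D$. We call $S$ ***$D$-dense*** if, whenever $s,t\in S$ and $D<d_G(s,t)<\infty$, some shortest $s$-to-$t$ path has an interior vertex in $S$.

**Lemma 5.** *A $D$-dag for $S$ can be converted in linear time into a digraph $H$ that is no larger, has non-negative integer weights, and satisfies $d_H\ge d_G$ on $S$, with equality for distances at most $D$. If $S$ is $D$-dense, then $H$ is an emulator for $S$.*

*Proof.* We reweight as in [2]. Delete the internal vertices that no input reaches. For an internal vertex $v$, let $\phi(v)$ be its distance from the set of inputs. Put $\phi=0$ on inputs and outputs. Add $\phi(u)-\phi(v)$ to the weight of each edge $uv$. This preserves input-to-output distances.

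An edge into an internal vertex becomes non-negative by the triangle inequality. An edge into an output receives the weight of some input-to-output path, which is also non-negative. Now identify $s^-$ with $s^+$ for every $s$. The inequality $d_H\ge d_G$ follows from the triangle inequality in $G$. The last assertion follows by induction on $d_G(s,t)$. ∎

When $G$ is unweighted, edges of $H$ of weight greater than $n$ are useless and can be deleted.

**Faces.** We will repeatedly use the following fact. Two connected subgraphs of a plane graph share a vertex if they join interleaved pairs of vertices on one face.

**Lemma 6.** *Let $v_1,\dots,v_b$ occur in this order on a face of a plane digraph with positive integer lengths. The rows $q\mapsto d(s,v_q)$, over any set of vertices $s$ for which they are finite, form a non-alternating matrix. The same holds for the rows $q\mapsto d(v_q,s)$.*

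*Proof.* Suppose $h(q)=d(s,v_q)-d(s',v_q)$ alternates around $\theta$ on four columns. Take shortest paths from $s$ to the two vertices with $h<\theta$, and from $s'$ to the two with $h>\theta$. One of the former, ending at $v_q$, meets one of the latter, ending at $v_{q'}$. Exchanging their tails gives $h(q')\le h(q)$, a contradiction. For the second statement, reverse all edges. ∎

**Layers.** The next decomposition is due to Thorup [17]; we include the argument for the form we need. When constructing a $D$-dag, we may assume that all edges have length at most $D$ and that the underlying undirected graph is connected.

**Lemma 7 (Thorup).** *There are induced subgraphs $G_0,G_1,\dots$ of $G$ such that each vertex lies in at most three of them, and each path of length at most $D$ lies in one of them. Each $G_i$ extends, by adding a root vertex, to a planar graph with a rooted spanning tree (ignoring directions). Every root path of this tree, with the root removed, splits into at most three vertex-disjoint shortest paths of $G$, each of length at most $D$.*

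*Proof.* Let $V_0$ consist of one vertex. For odd $i$, let $V_i$ contain the new vertices within distance $D$ *from* $V_0\cup\dots\cup V_{i-1}$. For even $i$, use distance *to* that set. Join the vertices of $V_i$ to the earlier layers by the corresponding shortest-path forest. Together these forests form a spanning tree.

Let $G_i$ be induced by $V_i\cup V_{i+1}\cup V_{i+2}$. The earlier layers are connected, and we contract them to obtain the root. For $i=0$, attach a new root to $V_0$.

Suppose a path of length at most $D$ has its lowest layer $V_i$ at a vertex $v$. Its vertices after $v$ are placed no later than the next odd layer. Its vertices before $v$ are placed no later than the next even layer. So the path lies in $G_i$. ∎

We also use a lemma of Lipton and Tarjan [13]. Given a triangulated plane graph, a spanning tree, and a set of marked vertices, it finds in linear time a fundamental cycle with at most two thirds of the marked vertices strictly on either side. Triangulation edges serve only to define such cycles.

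**Incisions.** Let $Q$ be a simple path in a plane graph. Number its vertices by their ***positions*** $1,\dots,b$. Cutting along $Q$, and slightly beyond its ends, replaces each vertex $q$ by ***twins*** $q^0,q^1$, and replaces $Q$ by two copies $Q^0,Q^1$. Every other edge stays attached on the side where it is drawn. The resulting graph $K$ is drawn in a disk whose boundary visits $1^0,\dots,b^0,b^1,\dots,1^1$ in this order.

### 3.1 The construction

Let $G$ be undirected and unweighted. By the theorem of Klein, Plotkin, and Rao [10], for any integer $\delta\ge1$ one can remove $O(n/\delta)$ edges so that any two vertices of a remaining component are at distance $O(\delta)$ in $G$. This takes a constant number of rounds of breadth-first search.

Take $\delta=\lceil n/k\rceil$ and make the endpoints of the removed edges terminals. There are still $O(k)$ terminals. If a shortest path has no interior terminal, its interior lies in one component. So the terminals are $D$-dense for some $D=O(n/k)$, and it remains to construct a $D$-dag.

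Apply Lemma 7, which here amounts to one breadth-first search. Starting from each $R=G_i$, do the following as long as $R$ contains $k_R\ge2$ terminals.

1. Find a fundamental cycle that is balanced with respect to the terminals of $R$. The root paths to the ends of its non-tree edge give at most six shortest paths, each of length at most $D$.
2. For each such path $Q$, let $K$ be $R$ cut along $Q$. For each side $\sigma$, form the rows $q\mapsto d_K(t,q^\sigma)$ for the terminals $t$ connected to $Q^\sigma$. A terminal on $Q$ is represented by its copy on side $\sigma$. By Lemma 6, Lemma 1 applies to both matrices.
3. Take the two emulators, with inputs $t^-$, and reversed copies of them, with outputs $t^+$. Identify the column vertices of all four. If $k_R\le\sqrt D$, compute the finite input-to-output distances of this dag and replace it by direct edges.
4. Contract the two root paths into the root. Recurse on the remaining vertices inside the cycle, and on those outside it.

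We take the union of all these dags, sharing only inputs and outputs. Every input-to-output distance in it is the length of a walk in $G$ between the corresponding terminals.

Conversely, let $P$ be a shortest path of length at most $D$ between distinct terminals $s,t$. It lies in some $G_i$. In the last subgraph $R$ of the recursion that contains it, $P$ meets one of the paths $Q$. Reroute $P$ along $Q$ between its first and last vertices on $Q$. This shows that $d_K(s,q^\sigma)+d_K(t,q^\tau)=d_G(s,t)$ for some $q,\sigma,\tau$. Hence the union is a $D$-dag.

### 3.2 Space analysis

Divide the size spent at $R$ equally among its terminals. Each pays $O(\sqrt D)$ if $k_R\le\sqrt D$, and $O(\sqrt D(1+\log D/\log(k_R/\sqrt D)))$ otherwise.

Follow one terminal up the recursion. There are $O(\log k)$ steps, and $k_R$ grows by a factor of at least $3/2$ in each. At the $j$th subgraph with $k_R>\sqrt D$ we therefore have $\log(k_R/\sqrt D)=\Omega(j)$. Summing the harmonic series bounds the total size by
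$$O\big(k\sqrt D\,(\log k+\log D\log\log k)\big)=O(\sqrt{kn}\,\log n\log\log n).$$

### 3.3 Time analysis

Klein's data structure [9] preprocesses an $N$-vertex plane graph and one face in $O(N\log N)$ time. It then reports the distance from any vertex of the face to any vertex in $O(\log N)$ time. So the matrices at $R$, and their emulators, take $O((|R|+k_RD)\log n)$ time to compute.

The direct edges in step 3 need $k_R$ shortest-path computations in a dag of size $O(D\log D)$, which fits in the same bound. Subgraphs at the same depth of one recursion are vertex-disjoint. The total time is thus $O((n+kD)\log n\log k)=O(n\log^2n)$.

Finally, put $\lambda=\log n\log\log n$ and suppose $k^2<\sqrt{kn}\,\lambda$. In this case we output the complete digraph on the original terminals, omitting pairs at infinite distance. To find its weights, run Dijkstra's algorithm on the emulator from all $k$ terminals in lockstep, using one shared array of $n+1$ buckets. This takes $O(n+k^{3/2}\sqrt n\,\lambda)=O(n\lambda^2)$ time. Theorem 2 follows.

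## 4 Distance Emulators for Directed Planar Graphs

We now construct a $D$-dag for a planar digraph with positive integer lengths. To break ties between shortest paths, add $2^{-j}$ to the length of the $j$th edge, and call the resulting unique shortest paths ***canonical***. Subpaths of canonical paths are canonical. We use canonical paths for the forests in Lemma 7. All lengths below are the original ones.

**Separators.** Triangulate each rooted graph of Lemma 7 once. This time we recurse only on the terminals and always keep the whole graph $G_i$. Given a set $T'$ of at least two terminals, choose a fundamental cycle $C$ that is balanced for $T'$. Recurse on the terminals strictly inside $C$, and on those strictly outside. Each terminal belongs to $O(\log k)$ sets $T'$.

Apart from the root, the vertices of $C$ split into at most six vertex-disjoint canonical paths along $C$, each of length at most $D$. For each such path $Q$, let $K$ be $G_i$ cut along $Q$ alone. Side 0 is the inside of $C$ and side 1 is the outside. An edge that runs along $C$ but belongs to none of the six paths is regarded as drawn just inside $C$.

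**Routes.** Let $s,t\in T'$ satisfy $0<d_G(s,t)\le D$, and suppose their canonical path $P$ lies in $G_i$. Fix copies of $s$ and $t$ in $K$. A *lift* of $P$ is a sequence $P_0,\dots,P_m$ of possibly trivial paths in $K$ with these properties:

- it leads from the copy of $s$ to the copy of $t$;
- the projections of its paths concatenate to $P$;
- for $j\ge1$, the path $P_j$ starts at the twin of the last vertex of $P_{j-1}$.

The step from $P_{j-1}$ to $P_j$ is a ***jump***, and $q_j$ denotes its position. For each pair of copies, fix a lift with the fewest jumps. We call it a ***route*** if $m$ is odd.

**Lemma 8.** *Every route has $q_1>q_2>\dots>q_m$. Every pair of terminals with $0<d_G(s,t)\le D$ has a route for some $G_i$, $T'$, and $Q$.*

*Proof.* If $P$ visits a position $q$ and later a position $q'>q$, it follows $Q$ between them, because both paths are canonical. So $P$ visits its maximal common subpaths with $Q$ in decreasing order. The sides on which it enters and leaves such a subpath are forced by the adjacent edges, or by the chosen copies of $s$ and $t$. A lift with the fewest jumps jumps once there if these sides differ, and not at all otherwise. This proves the first statement.

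For the second, choose a graph $G_i$ containing $P$. Choose a set $T'\ni s,t$ for which $s$ and $t$ are not strictly on the same side of $C$. Assign them different sides, where a terminal on $C$ may receive either side. When a terminal is split by an incision, use its copy on the assigned side.

List the side of $s$, the sides of the edges of $P$ that belong to none of the six paths, and the side of $t$. This list changes value an odd number of times. Its changes correspond exactly to the jumps in the lifts for the six paths. So one of these lifts has an odd number of jumps. ∎

A path $P_j$ with $0<j<m$ ***wraps*** if its two ends lie on different sides of $Q$. A route is ***plain*** if none of its paths wraps. The *range* of a route is the interval $[q_m,q_1]$.

**Lemma 9.** *Two non-plain routes in $K$ with the same first vertex, or with the same last vertex, have intersecting ranges.*

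*Proof.* By reversing all edges, it suffices to treat a common first vertex. Suppose the range of $P'_0,P'_1,\dots$ lies entirely below that of $P_0,\dots,P_m$. Let $P_j$ wrap, from $q_j^{\sigma}$ to $q_{j+1}^{1-\sigma}$. Its ends divide the boundary of the disk into an upper and a lower open arc.

The last vertex of $P_0$ lies on the upper arc. For $j>1$ this holds because $q_1>q_j$. For $j=1$ that vertex is $q_1^{1-\sigma}$, and $q_1>q_2$. The last vertex of $P'_0$ lies on the lower arc. Hence $P_0$ or $P'_0$ meets $P_j$ at some vertex $v$ of $K$.

The prefix of that path up to $v$ has no jumps and projects to a canonical path. So it has the same projection as the part of $P_0,\dots,P_j$ that ends at $v$. Substituting it gives a lift with $m-j$ jumps, contradicting minimality. ∎

**Blocks and pivots.** Fix a balanced binary tree of intervals over the positions of $Q$. The ***block*** of a route with $m\ge3$ is the lowest node $B$ containing its range. Write $Y_B$ for the lower child of $B$ and $X_B$ for the upper child. The ***pivot*** of the route is the unique $P_j$ with $q_j\in X_B$ and $q_{j+1}\in Y_B$.

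We will represent distances from a source to the *end* of a pivot, and from the *start* of a pivot to a target. The next lemma brings the two onto the same columns.

**Lemma 10.** *Partition the columns of a non-alternating matrix into consecutive nonempty intervals $X_1,\dots,X_p$, and another ordered set into consecutive intervals $Y_1,\dots,Y_p$. Let $M$ be an integer function on $\bigcup_j X_j\times Y_j$ such that*
$$M[x,y]+M[x',y']\le M[x,y']+M[x',y]\tag{3}$$
*for $x<x'$ in $X_j$ and $y<y'$ in $Y_j$. For each row $g$, define*
$$\hat g(y)=\max_{x\in X_j}\big(g(x)-M[x,y]\big)\qquad(y\in Y_j).$$
*Then the rows $\hat g$ form a non-alternating matrix.*

*Proof.* Suppose $\hat g-\hat g'-\theta$ alternates on $y_1<\dots<y_4$. Let $x_a$ attain $\hat g(y_a)$ if the sign at $y_a$ is positive, and attain $\hat g'(y_a)$ otherwise. Then $g-g'-\theta$ has that same sign at $x_a$. It suffices to show $x_a<x_{a+1}$ for each $a$.

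This is clear if $y_a$ and $y_{a+1}$ lie in different intervals. Otherwise assume, by symmetry, that the sign at $y_a$ is positive. The two columns are distinct, since their signs differ. If $x_{a+1}<x_a$, then (3) gives
$$\hat g(y_{a+1})+\hat g'(y_a)\ \ge\ g(x_a)-M[x_a,y_{a+1}]+g'(x_{a+1})-M[x_{a+1},y_a]\ \ge\ \hat g(y_a)+\hat g'(y_{a+1}).$$
This contradicts the signs at $y_a$ and $y_{a+1}$. ∎

### 4.1 The construction

Fix $T'$ and $Q$. Make $K$ strongly connected by adding edges of length $6D$ inside the disk, without crossings. A walk in $K$ of length less than $6D$, with jumps allowed, uses no added edge. It therefore projects to a walk of the same length in $G$.

We divide the routes into classes and apply Lemma 4 once for each class. There is a row of $F$ for each first vertex $s$ of a route in the class, and a row of $F'$ for each last vertex $t$. The input or output of a row is identified with that of its terminal. For each class we check two things: no distance is underestimated, and the length of every route is attained.

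**Routes with one jump.** There are two classes, according to the side $\sigma$ on which $P_0$ ends. Use the rows $d_K(s,q^\sigma)$ and $d_K(q^{1-\sigma},t)$. They are non-alternating by Lemma 6.

The domain of $s$ consists of the positions at or above the lowest jump of its routes in the class. The domain of $t$ consists of those at or below the highest jump of its routes. Since $Q$ has length at most $D$, entries on the domains are at most $2D$. Each sum is the length of a walk and is less than $6D$, and each route is attained at its jump.

**The common scheme for other routes.** In each remaining class, all pivots end on the same side of $Q$. Call their last vertices ***portals***. For each block $B$ of the class we will specify a set $Z_B$ of copies of positions of $X_B$ that contains the first vertices of its pivots. Put $M[x,y]=d_K(x,y)$ for $x\in Z_B$ and each portal $y$ of $B$.

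These two sets lie on disjoint arcs of the boundary of the disk, and we order them in opposite directions around it. Then (3) holds, because for $x<x'$ and $y<y'$ the paths from $x$ to $y'$ and from $x'$ to $y$ must meet.

We will also specify two plane graphs $U$ and $U'$. Each is obtained from $K$, and possibly further copies of $K$, by identifying twins. A walk in either graph is thus a walk in $K$ with jumps. Define
$$f_s(y)=d_U(s,y),\qquad g_t(x)=d_{U'}(x,t),\qquad \hat g_t(y)=\max_{x\in Z_B}\big(g_t(x)-M[x,y]\big),$$
where $B$ is the block of the portal $y$. We apply Lemma 4 to the rows $f_s$ and $\hat g_t$.

Some pivot, of length at most $D$, ends at $y$. Together with the triangle inequality in $U'$, this gives
$$-D\le\hat g_t(y)\le d_{U'}(y,t).\tag{4}$$
Let the domain of $\hat g_t$ consist of the portals at or below the highest one used by a route of the class into $t$. We will choose the domains of the rows $f_s$ so that the following hold.

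- **(A)** The rows $f_s$ are non-alternating, and so are the rows $g_t$, in orders to which Lemma 10 applies.
- **(B)** The domain of $f_s$ is a union of at most two intervals. For each $y$ in it, $f_s(y)\le3D$. Moreover, for some $x\in Z_B$ there is a walk with jumps from $s$ to $x$ of length at most $f_s(y)-M[x,y]$.
- **(C)** If the pivot of a route from $s$ ends at $y$, then $y$ is in the domain of $f_s$. The part of the route up to $y$ is a walk in $U$, and the rest is a walk in $U'$.

These properties suffice. By (C), (4), and walking along $Q$, we have $-D\le\hat g_t\le2D$ on the domain of $\hat g_t$. So (A), (B), and Lemma 10 give the hypotheses of Lemma 4.

On a common domain, (B) shows that $f_s(y)+\hat g_t(y)$ is at least the length of a walk with jumps from $s$ through $x$ to $t$. The sum is also at most $5D$, so this walk projects to $G$. Hence the sum is at least $d_G(s,t)$. Finally, by (C) and (4), the sum at the portal of a route is at most the length of that route.

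**Plain routes.** Classify the plain routes with $m\ge3$ by the depth of their block, the side on which $P_0$ ends, and the parity of the index $j$ of the pivot. Reversing all edges turns $j$ into $m-j$, and $m$ is odd. So we may assume that $j$ is odd, by working in the reversed graph if necessary and reversing the resulting dag. By symmetry, we may also assume that $P_0$ ends on side 0. The intermediate paths of odd index then have both ends on side 1, and those of even index have both ends on side 0.

The blocks of the class are disjoint. Let $Z_B=\{x^1:x\in X_B\}$. Order the blocks by increasing position. Within a block, order $Z_B$ by increasing position and the portals by decreasing position.

To build $U$, start with a base copy of $K$, which holds the sources. For each block $B$ take a fresh copy $K_B$. Identify $x^1$ in $K_B$ with $x^0$ in the base, for all $x\in X_B$. In the definition of $f_s$, the portals of $B$ are taken in $K_B$.

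We have glued disks along disjoint boundary arcs of the base, so $U$ is drawn in a disk. Its boundary runs up $Q^0$ and enters $K_B$ at the bottom of $X_B$. There it runs down side 1 of $Y_B$, continues around $K_B$, and returns to the base at the top of $X_B$. It therefore visits the portals in the chosen order.

To build $U'$, again start with a base copy, which holds the targets, the portals, and the sets $Z_B$. For each block take a fresh copy, and identify its vertex $y^0$ with $y^1$ in the base, for all $y\in Y_B$. The result is drawn in a disk, and the sets $Z_B$ remain on its boundary in order. Lemma 6 now gives (A).

Up to the end of its pivot, a route jumps only in $X_B$. In $U$ it therefore alternates between the base and $K_B$, and its pivot lies in $K_B$. Afterwards it jumps only in $Y_B$. In $U'$ its remaining paths lie in the fresh copy for even indices and in the base for odd indices. Since $m$ is odd, it ends in the base.

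Let the domain of $f_s$ consist of the portals at or above the lowest one, $y_s$, used by a route of the class from $s$. This gives (C). The domain is a prefix of one block together with all later blocks, so it is a union of two intervals.

If $y$ is in the domain and in the block of $y_s$, walking along $Q^1$ shows $f_s(y)\le2D$. If $y$ is in a higher block, follow the first path of the route through $y_s$, then $Q^0$, and then a pivot ending at $y$. This shows $f_s(y)\le3D$. Finally, every path from $s$ to a portal in $K_B$ passes through a glued vertex. Its last such vertex is the $x$ required in (B).

**Non-plain routes.** Classify these by their block $B$ and the side on which the pivot ends. Let $Z_B$ contain both copies of every position in $X_B$. Obtain $U$ from $K$ by identifying the twins at all positions of $X_B$. Obtain $U'$ by doing the same for $Y_B$.

Each operation closes part of the incision. In $U$ the portals remain on one face in order, and in $U'$ so do the vertices of $Z_B$. This gives (A). The part of a route up to its portal is a walk in $U$, and the rest is a walk in $U'$.

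Call a portal $y$ *admissible* for $s$ if some shortest $s$-to-$y$ path in $U$ visits $X_B$. The last such visit supplies the vertex $x$ required in (B).

The portal of a route from $s$ is admissible. Indeed, the part of the route up to that portal visits $X_B$. It is also shortest in $U$, because a shorter walk would project to a shorter walk in $G$.

We claim that the inadmissible portals form an interval. Suppose that $y_1<y_2<y_3$ and only $y_2$ is admissible. Shortest paths in $U$ from $s$ to $y_1$ and $y_3$ avoid $X_B$, so they are paths in $K$. Some shortest path to $y_2$ ends with a path in $K$ that starts at a vertex $x\in Z_B$. The pairs $\{x,y_2\}$ and $\{y_1,y_3\}$ interleave on the boundary. So this last path meets one of the other two. Switching at the meeting point gives a shortest path to $y_1$ or $y_3$ through $X_B$, a contradiction.

Let the domain of $f_s$ consist of the admissible portals at or above the lowest one used by a route of the class from $s$. It is a union of at most two intervals. Walking along $Q$ shows $f_s\le2D$ on it. Thus (B) and (C) hold.

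Take the union of the dags for all classes and all choices of $G_i$, $T'$, and $Q$. By Lemma 8, it is a $D$-dag.

### 4.2 Space and time analysis

Fix $T'$ and $Q$. Each terminal has at most two copies in $K$. The plain routes, including those with one jump, form $O(\log D)$ classes.

There may be many classes of non-plain routes. However, blocks of equal depth are disjoint. By Lemma 9, a given copy of a terminal therefore starts non-plain routes in at most one block of each depth, and ends them in at most one. So all the classes together have $O(|T'|\log D)$ rows.

Each class has at most $D+1$ columns. By Lemma 4, the size for $T'$ and $Q$ is $O(|T'|\sqrt D\log^6(kD))$. The sizes of all the sets $T'$ sum to $O(k\log k)$, so the $D$-dag has size $O(k\sqrt D\log^7(kD))$.

There are polynomially many routes, classes, and copies of $K$. Every matrix has at most $n$ columns and is obtained by shortest-path computations. The construction therefore takes polynomial time. With Lemma 5, this proves Theorem 3.

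Finally, let $G$ be unweighted and put $\delta=\lceil n/k\rceil$. Fix one shortest path for each ordered pair of vertices at distance exactly $\delta$. There are at most $n^2$ such paths, each with $\delta+1$ vertices. The standard greedy algorithm hits all of them with $O((n/\delta)\log n)=O(k\log n)$ vertices. Make these vertices terminals.

A shortest path of length at least $\delta+2$ has an interior subpath of length $\delta$. Replacing that subpath by the fixed one gives a shortest path with an interior terminal. So the enlarged terminal set is $(\delta+1)$-dense.

The construction above with $D=\delta+1$, followed by Lemma 5, yields an emulator of size $O(\sqrt{kn}\log^8n)$. If $k^2$ is smaller, we instead use one edge for each pair of original terminals at finite distance. This proves Theorem 1. Each edge can be written in $O(\log n)$ bits, which proves Corollary 1.
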